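# An elementary proof of Hietala's formula for three-colourings with a reflecting end

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hietala expressed the partition function of the three-colour model with domain wall boundary conditions and a reflecting end through the polynomials $q_{n-1}$ associated with the supersymmetric XYZ chain. Her proof uses the elliptic SOS model, Filali's determinant formula and theta function identities. We give a short, self-contained proof based on a three-term recurrence and a telescoping sum.

## 1. Introduction

### The theorem

Fix $n\ge1$. A *colouring* is an array $c(i,j)\in\mathbb Z/3$, with $0\le i\le 2n$ and $0\le j\le n$, in which horizontal and vertical neighbours differ and
$$c(0,j)=j,\qquad c(i,n)=n-i,\qquad c(2n,j)=-j,\qquad c(i,0)=0\ \text{ for even } i.$$
Let $Z_{n,m}$ be the sum of $\prod_{i,j}t_{c(i,j)}$ over the colourings in which exactly $m$ faces of the left column $j=0$ have colour $2$. Put
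$$e_2=t_0t_1+t_0t_2+t_1t_2,\qquad e_3=t_0t_1t_2 .$$

We define $q_{n-1}$ exactly as Hietala does [7, §4]. Let $\Delta(x)=\prod_{i<j}(x_j-x_i)$ and
$$G(x,y)=(\psi+2)xy(x+y)+\psi(2\psi+1)(x+y)-2(\psi^2+3\psi+1)xy-\psi(x^2+y^2).$$
Then
$$T(x_1,\dots,x_n,y_1,\dots,y_n)=\frac{\prod_{i,j}G(x_i,y_j)}{\Delta(x)\Delta(y)}\det_{1\le i,j\le n}\frac1{G(x_i,y_j)}$$
is a polynomial, and
$$q_{n-1}\Big(\frac1{2\psi+1}\Big)=\frac{T(2\psi+1,\dots,2\psi+1)}{\big((\psi+1)(2\psi+1)^2\big)^{n(n-1)}}.\tag{1}$$
(That these polynomials agree with those of Mangazeev and Bazhanov [9] is treated as a conjecture in [7]. It is not part of the theorem.)

**Theorem 1** (Hietala [7, Theorem 1.1]). *Put $A=3z^2+1$ and $B=z(z^2-1)$, and suppose that $e_2^3/e_3^2=A^3/B^2$. Then, for $0\le m\le n$,*
$$Z_{n,m}=\binom nm\frac{t_2^{m-n}}{t_1^m}\times
\begin{cases}
\dfrac{t_0\,e_3^{(2n^2+4n)/3}}{B^{(n^2-n)/3}}\;q_{n-1}(z), & n\equiv0,1 \pmod 3,\\[3mm]
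\dfrac{e_2\,e_3^{(2n^2+4n-1)/3}}{A\,B^{(n^2-n-2)/3}}\;q_{n-1}(z), & n\equiv2\pmod 3.
\end{cases}$$

### The previous proof

The only earlier proof I know is the one in [7]; the sequel [8] uses the same method. It realizes the three-colour model as a specialization of the elliptic SOS model and applies Filali's determinant formula [3]. That formula rests on the dynamical Yang–Baxter and reflection equations and on interpolation of theta functions. The proof then returns from theta functions to polynomials through uniformization results and modular identities of Rosengren, including those in [10, 11].

### What is new

The proof given here uses none of these tools. Write $[\,\cdot\,]$ for coefficient extraction, and define the polynomial
$$D_n(s,p)=\det_{0\le i,j<n}\left([x^iy^j]\,\frac1{1-sxy-px^2y-xy^2}\right).$$
For example, $D_1=1$, $D_2=s$ and $D_3=s^3-p$. Let $d=1$ if $n\equiv0,1\pmod 3$ and $d=0$ otherwise, and put
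$$N=\frac{(n+1)(5n+2)}2,\qquad C_n=t_0^{\,d}\,e_3^{(N-d)/3}.$$
In Sections 2–4 we derive the following form of the theorem directly from the colourings.

**Theorem 2.** $\displaystyle Z_{n,m}=\binom nm\frac{t_2^{m-n}}{t_1^m}\,C_n\,D_n\Big(\frac{e_2}{e_3},\frac1{e_3}\Big).$

Section 5 is a change of variables which shows that $q_{n-1}(z)=D_n(A,B^2)$ and so gives Theorem 1. The main new step is Proposition 6, a formula for interlacing patterns with $3$-periodic weights and an arbitrary bottom row.

Several ideas come from earlier work.

- Proposition 6 is a weighted analogue of Fischer's operator formula for monotone triangles [4], in its antisymmetrizer form (see [6, §1]).
- Bethe wave functions modulated with period three go back to Baxter's solution of the three-colour model on the torus [2].
- Lemma 7 is due to Aigner, Fischer, Konvalinka, Nadeau and Tewari [1]. Fischer and Höngesberg [5] applied it to vertically symmetric alternating sign matrices, without colour weights.
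- The kernel $H$ in Section 5 is, up to scaling, that of Zinn-Justin [12], whose polynomials are known to be equivalent to $T$ [11].

Every lemma we use is proved below.

**Notation.** Indices of $t$ are read modulo $3$. In Sections 2–4 we put
$$a_k=1/t_k\quad(k\in\mathbb Z),\qquad s=a_0+a_1+a_2=e_2/e_3,\qquad p=a_0a_1a_2=1/e_3 .$$

## 2. Colourings as interlacing patterns

A *row* is a sequence $k=(k_1,\dots,k_r)$ of integers of equal parity with $k_{i+1}-k_i\ge4$. Write $l\prec k$ if $l$ is a row of length $r-1$ and of the opposite parity, with $k_i<l_i<k_{i+1}$ for all $i$. Define $F(k)=1$ for $r=1$, and
$$F(k)=\sum_{l\prec k}a_{l_1}\cdots a_{l_{r-1}}F(l)\qquad(r\ge2).\tag{2}$$
Let $R_m$ be the set of rows $(k_1,\dots,k_n)$ with $k_i\in\{6i-4,\,6i-2\}$ in which the second choice is made exactly $m$ times.

**Lemma 3.** $\displaystyle Z_{n,m}=\frac{t_2^{m-n}}{t_1^m}\,C_n\sum_{k\in R_m}F(k).$

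*Proof.* A colouring lifts uniquely to an integer array $h\equiv c\pmod 3$ with $h(0,0)=0$ in which neighbours differ by $\pm1$. Indeed, the four increments around a $2\times2$ block add up to an even multiple of $3$, hence to $0$. Put $\varphi(i,j)=h(i,j)+3i$, so that still $\varphi\equiv c$. Colourings then correspond bijectively to integer arrays $\varphi$ such that:

- (a) column $j$ runs from $j$ to $6n-j$ in $2n$ steps of size $2$ or $4$;
- (b) $|\varphi(i,j+1)-\varphi(i,j)|=1$ for all $i$ and all $j<n$;
- (c) $\varphi(2i,0)=6i$ for $0\le i\le n$.

Condition (a) says that column $j$ is obtained from the progression $I_j=\{j,j+2,\dots,6n-j\}$ by deleting $n-j$ interior terms, no two of them consecutive. Call the deleted terms *holes*. They form a row $k^{(j)}$. Condition (c), with $m$ faces of colour $2$ in column $0$, says that $k^{(0)}\in R_m$.

The sets $I_j$ and $I_{j+1}$ partition the integer interval $[j,6n-j]$. Condition (b) says that this interval, with the holes of both columns removed, splits into pairs of consecutive integers. Equivalently, every maximal run of remaining integers has even length. This means that the holes alternate in parity, beginning and ending with a hole of column $j$. In other words, $k^{(j+1)}\prec k^{(j)}$.

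Conversely, in any chain $k^{(n-1)}\prec\dots\prec k^{(0)}$ with $k^{(0)}\in R_m$, the entries of $k^{(j)}$ lie in $[j+2,\,6n-j-2]$, so they are interior terms of $I_j$. Thus these chains correspond bijectively to the colourings counted by $Z_{n,m}$.

The weight of a colouring is $\prod_{j=0}^n\prod_{k\in I_j}t_k$ times the product of $a_k$ over all holes $k$. The holes of column $0$ contribute $a_1^ma_2^{n-m}$. The progression $I_j$ has $3n-j+1$ terms. It contributes a power of $e_3$ times $t_0$, $1$ or $t_1t_2$ according as $j\equiv0$, $1$ or $2\pmod 3$. There are $N$ terms in all, so the double product equals $C_n$. ∎

*Example.* Here $n=3$ and $m=1$.

| $j$ | colours in column $j$ | values of $\varphi$ | holes |
|---|---|---|---|
| 0 | 0 1 0 2 0 1 0 | 0, 4, 6, 8, 12, 16, 18 | 2, 10, 14 |
| 1 | 1 0 1 0 2 0 2 | 1, 3, 7, 9, 11, 15, 17 | 5, 13 |
| 2 | 2 1 0 1 0 2 1 | 2, 4, 6, 10, 12, 14, 16 | 8 |
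| 3 | 0 2 1 0 2 1 0 | 3, 5, 7, 9, 11, 13, 15 | none |

## 3. Solving the recursion

For a function of several integer variables, let $\delta_j$ be the central difference in the $j$th variable:
$$(\delta_j\Phi)(\dots,k,\dots)=\Phi(\dots,k+1,\dots)-\Phi(\dots,k-1,\dots).$$
We first give a condition under which a sum over $l\prec k$ telescopes.

**Lemma 4.** *Let $r\ge 2$. Suppose that a function $\Phi$ on $\mathbb Z^{r-1}$ satisfies*
$$(\delta_j\delta_{j+1}\Phi)(\dots,k-1,k+1,\dots)=-\Phi(\dots,k,k,\dots)\tag{3}$$
*identically for $1\le j\le r-2$, where the displayed arguments are in positions $j$ and $j+1$. Then, for every row $(k_1,\dots,k_r)$,*
$$\sum_{l\prec k}(\delta_1\cdots\delta_{r-1}\Phi)(l)=\sum_{j=1}^r(-1)^{j-1}\Phi(k_1,\dots,\widehat{k_j},\dots,k_r).$$

*Proof.* Let $l$ range over all sequences with $l_i\in\{k_i+1,k_i+3,\dots,k_{i+1}-1\}$. Let $b$ range over all sequences with $b_i\in\{k_i,k_{i+1}\}$. Telescoping in each variable gives
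$$\sum_l(\delta_1\cdots\delta_{r-1}\Phi)(l)=\sum_b(-1)^{\#\{i\,:\,b_i=k_i\}}\,\Phi(b).\tag{4}$$
Call an index $j$ *bad* for $l$ if $(l_j,l_{j+1})=(k_{j+1}-1,\,k_{j+1}+1)$, and *bad* for $b$ if $b_j=b_{j+1}=k_{j+1}$.

For any $J\subseteq\{1,\dots,r-2\}$, identity (4) remains true when both sums are restricted to the terms for which every $j\in J$ is bad. Indeed, if $J$ contains two consecutive indices, both sums are empty, because the gaps of $k$ are at least $4$. Otherwise the pairs $\{j,j+1\}$ with $j\in J$ are disjoint. We then apply (3) to each pair and telescope in the remaining variables.

By inclusion–exclusion, (4) remains true for the terms with no bad index. On the left these are the rows $l\prec k$. On the right they are the sequences $(k_1,\dots,\widehat{k_j},\dots,k_r)$, with signs $(-1)^{j-1}$. ∎

We now construct solutions of (3). Let $\mu=\mu(\lambda)$ be the formal power series determined by
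$$\mu-\mu^{-1}=s\lambda+p\lambda^3,\qquad\mu(0)=1.\tag{5}$$
Define power series $f_k=f_k(\lambda)$, for $k\in\mathbb Z$, by
$$f_0=1+a_1a_2\lambda^2,\qquad f_1=\mu-a_2\lambda,\qquad f_2=1+a_1\lambda\mu,\qquad f_{k+3}=\mu f_k .$$
Then $f_k(0)=1$, and
$$f_{k+1}-f_{k-1}=\lambda a_kf_k\qquad(k\in\mathbb Z).\tag{6}$$
It suffices to check (6) for $k=1,2,3$. The first two cases are immediate. For the third, (5) gives
$$f_4-f_2=\mu^2-1-(a_1+a_2)\lambda\mu=\mu(a_0\lambda+p\lambda^3)=\lambda a_0f_3 .$$
Finally, put
$$K(\lambda,\nu)=\nu\,\mu(\lambda)+\lambda/\mu(\nu).$$

**Lemma 5.** *Write $f_k=f_k(\lambda)$ and $g_k=f_k(\nu)$, and let*
$$W_k(\lambda,\nu)=f_kg_k+\lambda\nu\,a_{k-1}a_{k+1}f_{k-1}g_{k+1}.$$
*Then $K(\lambda,\nu)W_k(\lambda,\nu)$ is symmetric in $\lambda$ and $\nu$.*

*Proof.* By (6) and $a_{k+3}=a_k$,
$$\begin{aligned}
\mu(\lambda)W_k&=f_{k+3}g_k+\lambda a_{k+2}f_{k+2}(g_{k+2}-g_k)=f_{k+1}g_k+\lambda a_{k+2}f_{k+2}g_{k+2},\\
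W_k/\mu(\nu)&=f_kg_{k-3}+\nu a_{k-2}(f_k-f_{k-2})g_{k-2}=f_kg_{k-1}-\nu a_{k-2}f_{k-2}g_{k-2}.
\end{aligned}$$
Substituting $f_{k+1}=f_{k-1}+\lambda a_kf_k$, we obtain
$$KW_k=\nu f_{k-1}g_k+\lambda f_kg_{k-1}+\lambda\nu\,\big(a_kf_kg_k+a_{k+2}f_{k+2}g_{k+2}-a_{k-2}f_{k-2}g_{k-2}\big).$$
This is invariant under $(\lambda,f)\leftrightarrow(\nu,g)$. ∎

Write $\operatorname{ASym}E=\sum_{\sigma\in S_r}\operatorname{sgn}(\sigma)\,E(\lambda_{\sigma(1)},\dots,\lambda_{\sigma(r)})$. For $k\in\mathbb Z^r$ define
$$\Phi_r(k)=\operatorname{ASym}\Big[\prod_{1\le i<j\le r}K(\lambda_i,\lambda_j)\prod_{i=1}^rf_{k_i}(\lambda_i)\Big].$$

**Proposition 6.** *For every row $k$ of length $r$,*
$$F(k)=[\lambda_1^0\lambda_2^2\cdots\lambda_r^{2r-2}]\,\Phi_r(k).$$

*Proof.* First, every $\Phi_r$ satisfies (3). By (6), the difference of the two sides of (3) is the antisymmetrization of $K(\lambda_j,\lambda_{j+1})W_k(\lambda_j,\lambda_{j+1})$ times a factor symmetric in $\lambda_j,\lambda_{j+1}$. It vanishes by Lemma 5.

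Now use induction on $r$. The case $r=1$ is $f_k(0)=1$. For $r\ge2$, set $\lambda_1=0$ and group the permutations according to the position $j$ in which $\lambda_1$ appears. Since $K(0,\lambda)=K(\lambda,0)=\lambda$ and $f_k(0)=1$,
$$\Phi_r(k)\big|_{\lambda_1=0}=\lambda_2\cdots\lambda_r\sum_{j=1}^r(-1)^{j-1}\Phi_{r-1}(k_1,\dots,\widehat{k_j},\dots,k_r),$$
where $\Phi_{r-1}$ is taken in the variables $\lambda_2,\dots,\lambda_r$. By (6),
$$(\delta_1\cdots\delta_{r-1}\Phi_{r-1})(l)=\lambda_2\cdots\lambda_r\,a_{l_1}\cdots a_{l_{r-1}}\Phi_{r-1}(l).$$
Lemma 4 therefore gives
$$\Phi_r(k)\big|_{\lambda_1=0}=(\lambda_2\cdots\lambda_r)^2\sum_{l\prec k}a_{l_1}\cdots a_{l_{r-1}}\Phi_{r-1}(l).$$
Take the coefficient of $\lambda_2^2\cdots\lambda_r^{2r-2}$, and apply the induction hypothesis and (2). ∎

## 4. The determinant

Let $h_j(X,Y)=(Y^{j+1}-X^{j+1})/(Y-X)$. The next lemma is from [1], and the proof follows [5].

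**Lemma 7.** *If $\operatorname{ASym}$ permutes the pairs $(X_i,Y_i)$, then*
$$\operatorname{ASym}\prod_{1\le i<j\le n}(Y_j-X_i)=\det_{1\le i,j\le n}h_{j-1}(X_i,Y_i).$$

*Proof.* The case $n=1$ is trivial. For $n\ge 2$, group the terms according to $k=\sigma(n)$. By induction and Laplace expansion, the left side is the stated determinant with the $k$th entry of its last column replaced by
$$\prod_{i\ne k}(Y_k-X_i)=\frac{P(Y_k)-P(X_k)}{Y_k-X_k},\qquad\text{where } P(u)=\prod_{i=1}^n(u-X_i).$$
Since $P$ is monic of degree $n$, this column is the original last column plus a linear combination of the others. ∎

*Proof of Theorem 2.* Put $\mu_i=\mu(\lambda_i)$, $X_i=-\lambda_i/\mu_i$ and $Y_i=\lambda_i\mu_i$. Then $K(\lambda_i,\lambda_j)=(\mu_i/\mu_j)(Y_j-X_i)$, so
$$\prod_{i<j}K(\lambda_i,\lambda_j)=\prod_{i=1}^n\mu_i^{\,n+1-2i}\prod_{i<j}(Y_j-X_i).$$
On the other hand, $f_{6i-4}+wf_{6i-2}=\mu^{2i}(f_{-4}+wf_{-2})$ for an indeterminate $w$. The factors $\mu_i^{\pm2i}$ cancel, and Lemma 7 gives
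$$\sum_{m=0}^nw^m\sum_{k\in R_m}\Phi_n(k)=\prod_{i=1}^n\mu_i^{\,n+1}\big(f_{-4}(\lambda_i)+wf_{-2}(\lambda_i)\big)\cdot\det_{1\le i,j\le n}h_{j-1}(X_i,Y_i).\tag{7}$$

Put $x_i=\lambda_i^2$. By (5), $X_i+Y_i=sx_i+px_i^2$ and $X_iY_i=-x_i$. Hence
$$\sum_{j\ge0}h_j(X_i,Y_i)\,y^j=\frac1{(1-X_iy)(1-Y_iy)}=\frac1{1-sx_iy-px_i^2y-x_iy^2}.$$
So the determinant in (7) is an alternating polynomial in $x_1,\dots,x_n$, and its coefficient of $x_1^0x_2^1\cdots x_n^{n-1}$ is $D_n(s,p)$.

An alternating polynomial has no monomial of smaller total degree than this one. Therefore, when we extract $[\lambda_1^0\lambda_2^2\cdots\lambda_n^{2n-2}]$ from (7), the product contributes only its constant term $(1+w)^n$. By Proposition 6,
$$\sum_{k\in R_m}F(k)=\binom nmD_n(s,p).$$
Lemma 3 completes the proof. ∎

## 5. Changing variables

**Lemma 8.** $q_{n-1}(z)=D_n(A,B^2)$.

*Proof.* We may assume $z\ne0,\pm1$. Put $\xi=2\psi+1=1/z$, $U=1+u$ and $V=1+v$. From the definition of $G$,
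$$\begin{aligned}
\frac{U^2V^2}{\xi^2}\,G\Big(\frac\xi U,\frac\xi V\Big)&=\big((\psi+2)\xi+\psi UV\big)(U+V)-2(\psi^2+3\psi+1)UV-\psi(U^2+V^2)\\
&=2(\psi+1)^2-2(\psi^2+\psi+1)uv+\psi\,uv(u+v).
\end{aligned}$$
Set $u=2(\psi+1)zX$ and $v=2(\psi+1)zY$. Since $4(\psi^2+\psi+1)z^2=A$ and $4\psi(\psi+1)z^3=-B$, we get
$$G\Big(\frac\xi U,\frac\xi V\Big)=\frac{2\xi^2(\psi+1)^2}{U^2V^2}\,H(X,Y),\qquad H(X,Y)=1-AXY-BXY(X+Y).$$

Substitute $x_i=\xi/U_i$ and $y_j=\xi/V_j$ in $T$, and let all $X_i,Y_j$ tend to $0$. The map $X\mapsto\xi/U$ has derivative $-2(\psi+1)$ at $0$. Taking divided differences in the rows and columns of the determinant, we have
$$\frac{\Delta(x)\Delta(y)}{\Delta(X)\Delta(Y)}\to\big(2(\psi+1)\big)^{n(n-1)},\qquad
\frac{\det\big(1/H(X_i,Y_j)\big)}{\Delta(X)\Delta(Y)}\to\det_{0\le i,j<n}\Big([X^iY^j]\frac1H\Big).$$
Hence
$$T(\xi,\dots,\xi)=\big(\xi^2(\psi+1)\big)^{n(n-1)}\det_{0\le i,j<n}\Big([X^iY^j]\frac1H\Big).$$
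By (1), the last determinant is $q_{n-1}(z)$.

Finally, the substitution $X=Bx$, $Y=y/B$ turns $H$ into $1-Axy-B^2x^2y-xy^2$. It multiplies the $(i,j)$ entry by $B^{i-j}$, which does not change the determinant. ∎

*Proof of Theorem 1.* Let $\kappa=\binom n2$. The substitution $(x,y)\mapsto(w^2x,\,y/w)$ in the definition of $D_n$ shows that $D_n(ws,w^3p)=w^\kappa D_n(s,p)$. Since $\kappa\equiv1-d\pmod3$, there is a polynomial $Q$ such that
$$D_n(s,p)=s^{1-d}\,p^{(\kappa-1+d)/3}\,Q(s^3/p).$$
Insert this into Theorem 2 and Lemma 8. As $N-\kappa=2n^2+4n+1$, they become
$$Z_{n,m}=\binom nm\frac{t_2^{m-n}}{t_1^m}\,t_0^{\,d}\,e_2^{1-d}\,e_3^{(2n^2+4n-1+d)/3}\;Q\Big(\frac{e_2^3}{e_3^2}\Big)$$
and
$$Q\Big(\frac{A^3}{B^2}\Big)=\frac{q_{n-1}(z)}{A^{1-d}\,B^{(n^2-n-2+2d)/3}}.$$
In particular, the apparent singularity at $A=0$ is removable. The two arguments of $Q$ agree by hypothesis, and the cases $d=1$ and $d=0$ are the two cases of Theorem 1. ∎
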